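\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\swe}{\stackrel{s}{\sim}}

\title{A Short Proof of the Stankova--West Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stankova and West proved that $(213)$ and $(132)$ are
shape-Wilf-equivalent, and deduced that
$(n-1,n-2,n,\tau)\sim(n-2,n,n-1,\tau)$ for every $\tau\in S_{n-3}$.
We give a short proof. The $(213)$-avoiding transversals of a Young
diagram correspond to the distinct monomials in a product of linear
forms, and this product does not change when the diagram is
transposed.
\end{abstract}

\tableofcontents

\section{Introduction}

We draw Young diagrams with rows aligned on the left and the longest
row on top. The matrix $M(\tau)$ of a permutation $\tau\in S_k$ has,
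in its $i$-th column from the left, a 1 at height $\tau(i)$ from the
bottom. These are the conventions of \cite{SW}.

\begin{defn}{\rm
A {\it transversal} of a Young diagram $Y$ is a placement of 1's in
cells of $Y$, one in each row and one in each column. An {\it
occurrence} of $\tau\in S_k$ is a set of $k$ of these 1's, arranged as
in $M(\tau)$, whose lowest row and rightmost column meet in a cell of
$Y$. This cell is the {\it corner} of the occurrence. We write
$S_Y(\tau)$ for the set of transversals which {\it avoid} $\tau$,
i.e.\ contain no occurrence of it.}
\end{defn}

\begin{defn}{\rm
If $|S_Y(\tau)|=|S_Y(\sigma)|$ for every square $Y$, then $\tau$ and
$\sigma$ are {\it Wilf-equivalent}, written $\tau\sim\sigma$. If the
equality holds for every Young diagram $Y$, they are {\it
shape-Wilf-equivalent}, written $\tau\swe\sigma$.}
\end{defn}

The stronger relation is useful because it survives the addition of a
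common tail. For $\alpha\in S_k$ and $\tau\in S_m$, put
$\alpha\ominus\tau=(\alpha(1)+m,\ldots,\alpha(k)+m,\tau)$. The next
statement comes from Babson--West \cite{BW} and Backelin--West--Xin
\cite{BWX}. We recall their argument in Section~\ref{sec-results}.

\begin{prop}\label{prop-tail}
If $\alpha\swe\beta$, then $\alpha\ominus\tau\swe\beta\ominus\tau$
for every permutation $\tau$.
\end{prop}

It is shown in \cite{BWX} that the two monotone permutations of any
given length are shape-Wilf-equivalent. Stankova and West \cite{SW}
found one more pair, and our purpose is to simplify the proof of their
result.

\begin{thm}[Stankova--West]\label{thm-main}
We have $(213)\swe(132)$. Hence
$(n-1,n-2,n,\tau)\sim(n-2,n,n-1,\tau)$ for every $\tau\in S_{n-3}$.
\end{thm}

We know of three earlier proofs, the same three that are listed in the
recent paper \cite{AJ}. (With diagrams drawn the other way up, the
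theorem reads $231\swe312$.) Stankova and West establish a recursion
along the bottom row of $Y$, and then obtain its transpose by an
induction with four geometric cases. Jel\'{\i}nek \cite{Je} passes to
matchings and introduces an infinite mirror-symmetric family of
forbidden configurations. He describes the nodes of two generating
trees, follows a block structure on each, and constructs an
isomorphism of the trees. Bloom and Saracino \cite{BS} label the
border of $Y$ by lengths of longest increasing subsequences. They
recover the transversal from its labels, characterize the possible
labelings by two inductions on the number of cells, and then transform
the labels.

The proof below rests on one formula: $|S_Y(213)|$ is the number of
distinct monomials in a product $P_Y$ of linear forms. If we multiply
out $P_Y$ without collecting terms, we get one term for each
transversal. Among the terms equal to a given monomial, exactly one
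comes from a $(213)$-avoiding transversal, namely the
lexicographically largest. Since $P_Y$ is by its definition unaffected
by transposing $Y$, the theorem follows. No recursion on diagrams,
generating tree or auxiliary family of patterns is needed, and we
never have to determine which monomials occur.

Several ingredients are borrowed. The plan of scanning the border and
passing to a mirror-symmetric model is that of \cite{Je}, which is the
closest earlier work. Our arcs are the usual tunnels of a Dyck path,
and play the role of the $45^\circ$ segments of \cite{SW} and the
diagonals of \cite{BS}. Recording each 1 by its rank among the
available rows is the Lehmer code, in the form familiar from rook
theory (cf.\ \cite{GJW}). For square $Y$, our argument reduces to two
classical facts: the $132$-avoiding permutations are those with weakly
decreasing Lehmer code, and the monomials of
$z_1(z_1+z_2)\cdots(z_1+\cdots+z_n)$ are counted by the Catalan
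numbers (cf.\ \cite{St}). What appears to be new is the formula for an
arbitrary diagram.

\section{The Monomial Formula}\label{sec-formula}

Let $Y$ be a Young diagram which has a transversal, so that it has $n$
rows and $n$ columns for some $n$. Number the rows {\it from the top}
and the columns {\it from the right}, and let
$\lambda_1\le\cdots\le\lambda_n=n$ be the column lengths. The 1's in
columns $1,\ldots,j$ occupy $j$ of the first $\lambda_j$ rows, so
\[h_j:=\lambda_j-j+1\ge1.\]

Walk along the south-east border of $Y$ from the top right corner to
the bottom left corner. Write an opening bracket for each step down
and a closing bracket for each step to the left. The $j$-th closing
bracket is preceded by $\lambda_j\ge j$ opening ones, so the brackets
match up in the usual way. Call the $n$ matched pairs the {\it arcs}
of $Y$. Viewed as intervals, any two arcs are nested or disjoint. We
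write $a\supseteq b$ if $a$ encloses $b$ or equals it.

\begin{defn}{\rm
Regard the arcs as commuting variables. The {\it arc polynomial} of
$Y$ is
\[P_Y=\prod_{b}\Big(\sum_{a\supseteq b}a\Big),\]
where $b$ runs over all arcs of $Y$.}
\end{defn}

\begin{thm}[Monomial Formula]\label{thm-formula}
The number of distinct monomials in $P_Y$ is $|S_Y(213)|$.
\end{thm}

\noindent{\sc Proof:}
Order the arcs by setting $a<b$ if $a$ opens before $b$. Let $A_j$ be
the set of arcs which open before the $j$-th closing bracket and do
not close before it. Then $|A_j|=h_j$. Equivalently,
$A_j=\{a:a\supseteq b\}$, where $b$ is the arc ending at that bracket.
So $P_Y$ is the sum of the products $x_1x_2\cdots x_n$ over all
sequences
\[x=(x_1,\ldots,x_n)\in A_1\times\cdots\times A_n,\]
which we call {\it words}.

Write a transversal as $T=(t_1,\ldots,t_n)$, where $t_j$ is the row of
the 1 in column $j$. An occurrence of $(213)$ is then a triple
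$(i,j,k)$ with
\[i<j<k\qquad\text{and}\qquad t_i<t_k<t_j\le\lambda_i.\]
If we build $T$ by choosing $t_1,t_2,\ldots$ in turn, the rows
available at step $j$ form the set
$F_j=\{1,\ldots,\lambda_j\}\setminus\{t_1,\ldots,t_{j-1}\}$. It has
$h_j$ elements, whatever the earlier choices were. Let $s_j$ be the
rank of $t_j$ in $F_j$, where the smallest element has rank 1, and let
$x_j$ be the arc of rank $s_j$ in $A_j$. Since $|F_j|=|A_j|$, the map
$T\mapsto x$ is a bijection from all transversals of $Y$ to all words.

The two sets change in similar ways at step $j$:
\begin{itemize}
\item[(F)] to get $F_{j+1}$ from $F_j$, delete the row of rank $s_j$
and add $\lambda_{j+1}-\lambda_j$ new rows, larger than all earlier
ones;
\item[(A)] to get $A_{j+1}$ from $A_j$, delete the arc of rank $h_j$
(the largest) and add $\lambda_{j+1}-\lambda_j$ new arcs, larger than
all earlier ones.
\end{itemize}
In particular, an arc keeps its rank until it is deleted, and it never
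returns.

Define a {\it rise} of a word $x$ to be a pair $(i,j)$ with
\[i<j,\qquad x_i<x_j\qquad\text{and}\qquad x_j\in A_i.\]

\begin{lem}\label{lem-rise}
For a transversal $T$ with word $x$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $T$ contains $(213)$;
\item[(ii)] there are $i<j$ such that $s_i<s_j<h_i$, and $s_l>s_j$
whenever $i<l<j$;
\item[(iii)] $x$ has a rise.
\end{itemize}
\end{lem}

\noindent{\sc Proof} (of Lemma~\ref{lem-rise}):
(i)$\Rightarrow$(ii). Take an occurrence $(i,j,k)$ with $j-i$ minimal.
For $i<l<j$ we have $t_l>t_j$: if $t_l<t_k$ then $(l,j,k)$ is an
occurrence, and if $t_k<t_l<t_j$ then $(i,l,k)$ is one. The rows
$t_i<t_k<t_j$ all lie in $F_i$. By (F), the rank of $t_j$ drops by one
at step $i$ and then stays equal to $s_j$. Thus $s_l>s_j$ for $i<l<j$.
Also $t_j$ has rank $s_j+1$ in $F_i$, so $s_i+2\le s_j+1\le h_i$.

\smallskip
(ii)$\Rightarrow$(i). Let $r$ and $r'$ be the rows of ranks $s_j$ and
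$s_j+1$ in $F_i$, so that $t_i<r<r'\le\lambda_i$. By (F), step $i$
lowers their ranks to $s_j-1$ and $s_j$, and the steps $l$ with
$i<l<j$ do not affect them. Hence $r'=t_j$, while $r$ is still unused
after step $j$. So $r=t_k$ for some $k>j$, and $(i,j,k)$ is an
occurrence.

\smallskip
(ii)$\Rightarrow$(iii). We have $s_j<h_l$ for $i\le l<j$. By (A), the
arc of rank $s_j$ in $A_i$ survives to $A_j$, so it is $x_j$. Since
$s_i<s_j$, the pair $(i,j)$ is a rise.

\smallskip
(iii)$\Rightarrow$(ii). Take a rise $(i,j)$ with $j-i$ minimal. By
(A), the arc $x_j$ lies in each of $A_i,\ldots,A_j$ with rank $s_j$,
and it is not the largest arc of $A_i$. Hence $s_i<s_j<h_i$. For
$i<l<j$ we have $s_l>s_j$: if $s_l<s_j$ then $(l,j)$ is a rise, and if
$s_l=s_j$ then $x_l=x_j$ and $(i,l)$ is a rise. \qed

\medskip
\noindent{\sc End of Proof of Theorem~\ref{thm-formula}:}
It remains to show that each monomial $\mu$ of $P_Y$ is the product of
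exactly one word without rises.

For existence, let $x$ be the lexicographically largest word with
product $\mu$, and suppose that it has a rise $(i,j)$. The arcs
$x_i<x_j$ both lie in $A_i$, so they are nested, with
$x_i\supseteq x_j$. Therefore $x_i\in A_j$. Exchanging $x_i$ and $x_j$
now gives a larger word with product $\mu$, a contradiction.

For uniqueness, note that in a word without rises $x_i$ is the largest
of the letters $x_i,\ldots,x_n$ that lie in $A_i$. In other words,
\begin{equation}\label{eq-greedy}
x_i=\max\{a\in A_i:\ a\text{ divides }\mu/(x_1\cdots x_{i-1})\},
\end{equation}
and this determines $x_1,x_2,\ldots,x_n$ in turn from $\mu$. \qed

\medskip
\noindent{\bf Example 1.}
Let $Y$ have rows of lengths $4,4,4,2$. Then $\lambda=(3,3,4,4)$ and
the brackets are \texttt{((())())}. With arcs $a<b<c<d$,
\[P_Y=(a+b+c)(a+b)(a+d)\,a.\]
Two of the 12 words have a rise, namely $abaa$ and $abda$. They encode
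$(1,3,2,4)$ and $(1,3,4,2)$, the two transversals containing $(213)$,
and they repeat the monomials of $baaa$ and $bada$. The 10 words
without rises give the 10 monomials of $P_Y$.

\section{Wilf Equivalences and Consequences}\label{sec-results}

\noindent{\sc Proof of Theorem~\ref{thm-main}:}
If $Y$ has no transversal, both counts are zero. Otherwise, let $Y^t$
be the reflection of $Y$ in its north-west to south-east diagonal.
This reflection exchanges $M(132)$ and $M(213)$, so
$|S_Y(132)|=|S_{Y^t}(213)|$. It also reverses the border walk and
exchanges vertical and horizontal steps. The brackets of $Y^t$ are
therefore the mirror image of those of $Y$. Mirroring preserves the
relation $\supseteq$, so $P_{Y^t}=P_Y$ once each arc is identified
with its image. By Theorem~\ref{thm-formula},
\[|S_Y(132)|=|S_{Y^t}(213)|=|S_Y(213)|.\]
The second assertion follows from Proposition~\ref{prop-tail}, since
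the two permutations in it are $(213)\ominus\tau$ and
$(132)\ominus\tau$. \qed

\medskip
For completeness, here is the argument of \cite{BW,BWX}.

\smallskip
\noindent{\sc Proof of Proposition~\ref{prop-tail}:}
We may assume that $\tau$ is nonempty. Given a transversal $T$ of $Y$,
call a cell {\it white} if some occurrence of $\tau$, a {\it witness},
lies strictly below it and strictly to its right. The white cells form
a Young diagram $W$. Let $T_0$ be the set of 1's outside $W$. Deleting
from $W$ the rows and columns that meet $T_0$ leaves a Young diagram
$Y'$, possibly empty, and the white 1's form a transversal $T'$ of
$Y'$. An occurrence of $\alpha$ is the initial part of an occurrence
of $\alpha\ominus\tau$ exactly when its corner is white. Hence $T$
avoids $\alpha\ominus\tau$ if and only if $T'$ avoids $\alpha$, and
likewise for $\beta$.

Every white cell has a witness inside $T_0$. Indeed, take a witness
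whose top row is as low as possible. If it contained a white 1, a
witness for that 1 would begin lower still.

Now replace $T'$ by any other transversal of $Y'$. White cells stay
white, since $T_0$ is kept. The other cells stay non-white, since
nothing to their south-east has changed. Thus the transversals of $Y$
that share the pair $(W,T_0)$ with $T$ correspond bijectively to all
transversals of $Y'$. Summing $|S_{Y'}(\alpha)|=|S_{Y'}(\beta)|$ over
the pairs $(W,T_0)$ that occur proves the proposition. \qed

\medskip
The arcs of $Y$, ordered by nesting, form a rooted forest. The
polynomial $P_Y$ does not depend on the left-to-right order of its
branches, so Theorem~\ref{thm-formula} gives more than invariance
under transposition.

\begin{cor}
The number $|S_Y(213)|=|S_Y(132)|$ depends only on the unordered
rooted forest of arcs of $Y$.
\end{cor}

\noindent
An invariance of this kind, under permuting and transposing the pieces
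of $Y$ that hang from a staircase, is derived by a further induction
in \cite[Corollary~2]{SW}.

\section{Further Discussion}

The proof yields an explicit bijection from $S_Y(213)$ to $S_Y(132)$.
Encode a transversal as a word and keep only its product $\mu$. Apply
rule (\ref{eq-greedy}) to $\mu$ using the sets $A_i$ and the order of
arcs that belong to $Y^t$. Then decode the resulting word as a
transversal of $Y^t$, and transpose.

\medskip
\noindent{\bf Example 2.}
In Example~1, the transversal $(3,1,4,2)$ has word $cada$, so
$\mu=a^2cd$. The brackets of $Y^t$ are \texttt{(()(()))}, its arcs are
ordered $a<d<b<c$, and its sets $A_i$ are $\{a,d\}$, $\{a,b,c\}$,
$\{a,b\}$, $\{a\}$. Rule (\ref{eq-greedy}) gives the word $dcaa$, with
ranks $2,3,1,1$. This encodes the transversal
$(2,4,1,3)\in S_{Y^t}(213)$, whose transpose is the required element
of $S_Y(132)$.

\medskip
Finally, the formula can be compared with known data. For the five
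diagrams of size 4 whose forest is a single tree, $P_Y$ has
$14,12,10,10$ and $8$ monomials. The other nine diagrams contribute 29
in all. The total, 83, agrees with the number of matchings on eight
points avoiding the corresponding pattern, as given by Bloom and
Elizalde \cite{BE}.

\end{document}
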